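\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\def\stwog{{\cal S}_2{\cal G}}
\def\bx{{\bf x}}
\def\Tr{{\rm Tr}}
\def\pl{{\rm pl}}
\def\ran{{\rm ran}\,}
\newcommand{\ket}[1]{|#1\rangle}

\title{\bf Galilean Supersymmetry and Short-Range String-Bits\\ in the Critical Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a $U(N_c)$ matrix field theory in $8+1$ dimensions with finite-range forces, which
contains the extended Super-Galilei algebra of $2+1$ dimensions as an exact symmetry at every $N_c$.
For each bit number $2\le N\le N_c$ it has exactly 256 massless singlet bound states, and their
scattering states exist. Its large $N_c$ chains have the spectrum of the type IIB superstring in the
continuum limit.
\end{abstract}

\section{Introduction}

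In light-cone gauge a relativistic string is a Galilean system whose Newtonian mass is $p^+$.
String-bit models build it as a closed chain of $N$ particles of mass $m=p^+/N$, which move in the $d$
transverse dimensions and are created by $N_c\times N_c$ matrix fields \cite{thornbits}. What should
we ask of such a field theory if it is to underlie the superstring?

First, its Hamiltonian should come from a dynamical supercharge $R$, and this should remain true when
$1/N_c$ effects allow chains to split and join. Bergman and Thorn studied this requirement for $d=2$,
where the symmetry is the extended Super-Galilei algebra $\stwog$ \cite{btgal,review}. Their quartic
matrix supercharge satisfies the algebra only for a logarithmic superpotential. The theory is then
scale invariant and has no chains of finite binding energy. The review \cite{review} ends by
suggesting that higher terms in $R$ may be needed.

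Second, the chains should have a tension, and the degrees of freedom of the critical string, which
means $d=8$. The harmonic model of Ref.~\cite{btbits} has both, but its chain interactions break the
$R$ supersymmetry. Later bit models for the critical string keep only the kinematical supercharges
\cite{thornspace}.

Finally, distant chains should not interact, or there is no S-matrix. Harmonic forces violate this
condition. A supersymmetric model that satisfies it was found for $d=1$, together with a perturbative
argument that bounded superpotentials give the same free string \cite{btcluster}.

The closest earlier work is that of Thorn \cite{thornqm}. He obtained short-range supersymmetric
dynamics for one particle and for a chain in $d=2$, using a non-unitary similarity transformation of
the supercharge. He also pointed out that the degrees of freedom of the critical string can be included
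if one keeps only the supersymmetry of a $d=2$ subspace. We use both ideas. Conjugating a nilpotent
supercharge goes back to Witten \cite{witten}, and Vaman and Verlinde used the color inner product for
this purpose in a plane-wave bit model, whose algebra closes at linear order in the fermions \cite{vv}.

What we add is a field theory at finite $N_c$ in which the three requirements can be proved together.
We are not aware of an earlier one in the critical dimension. The theory is defined for $d=2n$, the
case of interest being $n=4$, and depends on a tension $T$ and a range $L$. We show the following.
\begin{itemize}
\item[(a)] For all $N$ and $N_c$ it is invariant under a superalgebra containing $\stwog$. Groups of
bits separated by more than $L$ do not interact at all.
\item[(b)] For $2\le N\le N_c$ and all $T,L>0$ there are, at each total momentum, exactly $4^n$
normalizable singlet states of zero internal energy. For $n=4$ they have the angular momenta of the
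IIB supergravity multiplet.
\item[(c)] For $n\ge2$ the M\o ller operators for any number of these bound states exist and
intertwine the supercharges.
\item[(d)] Let $N\to\infty$ at fixed $p^+$ and $T$, with $N_c/N^2\to\infty$ and
$TL^2\ge1024\,n\log_2N$. Then the singlet Hamiltonian approaches that of free chains in the norm
resolvent sense. The mass spectrum of an $N$-bit chain converges, with multiplicities, to that of the
light-cone Green-Schwarz string, which for $n=4$ is the type IIB superstring.
\end{itemize}

Section 2 states the algebra. In section 3 we define the theory, establish (a), and compare finite
$N_c$ with $N_c=\infty$. Section 4 treats a single chain and completes the derivation of (d). In
section 5 we return to finite $N_c$ and derive (b) and (c). Section 6 discusses what remains open.

\section{The $d=2n$ Super-Galilei Algebra}

Divide space into $n$ planes labeled by $a$. For a vector $V$ write $V_a^\pm=V_{2a-1}\pm iV_{2a}$, and
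let $z^a=x_a^+$, so that $\partial_a^+=2\partial/\partial\bar z^a$. The even generators are the momenta
$P_i$, the boosts $K_i$, the Hamiltonian $H$, the bit number $N$, and the rotations $J_a$ of the $n$
planes. Apart from the rotation of vectors by $J_a$, their non-zero brackets are
\begin{equation}
[P_i,K_j]=i\delta_{ij}mN\;,\qquad [H,K_i]=iP_i\;.
\end{equation}
There are $n$ complex kinematical supercharges $Q^a$ and one complex dynamical supercharge $R$:
\begin{equation}
\begin{aligned}
\{Q^a,Q^{b\dagger}\}&=mN\delta^{ab}\;,&\quad \{R,Q^{a\dagger}\}&=-P_a^+/2\;,&\quad
\{R,R^\dagger\}&=H/2\;,\\
[J_b,Q^a]&=(\tfrac12-\delta_{ab})Q^a\;,& [J_b,R]&=R/2\;,& [R,K_a^-]&=-iQ^a\;.
\end{aligned}
\label{algebra}
\end{equation}
The other brackets vanish, or follow by conjugation. In particular $R^2=0$.

For any $n$, the generators associated with one plane, together with $N$, $H$ and $R$, form the full
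$\stwog$ algebra of Refs.~\cite{btgal,review}.\footnote{The sign of $[R,K^-]$ is that of
Ref.~\cite{btgal}, as the Jacobi identity requires.} For $n=4$ the algebra contains all eight
kinematical supercharges of ten-dimensional ${\cal N}=1$ supersymmetry, and two of the eight dynamical
ones.

\section{Matrix Fields}

The wavefunction of a bit depends on $\bx$ and on $2n$ Grassmann variables $\theta^a,\chi^a$. It
carries one fundamental and one antifundamental $U(N_c)$ index, which we call the two ends of the bit,
right and left. The Grassmann monomials are orthonormal, so that
$\theta^\dagger=\partial/\partial\theta$ and $\chi^\dagger=\partial/\partial\chi$. Each monomial $A$
labels a canonical matrix field $\Phi_A(\bx)_\alpha^\beta$, which is bosonic if $n+\deg A$ is even and
fermionic otherwise. Equivalently, relabeling the bits by a permutation $\pi$ multiplies an $N$-bit
wavefunction by $({\rm sgn}\,\pi)^n$. For $n=4$ there are 256 fields, as in Ref.~\cite{btbits}.

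\subsection{The Supercharges}

We begin with free bits. Let $F_k$ be the Grassmann degree of bit $k$, and set
\begin{gather}
{\bf P}=-i\sum_k\nabla_k\;,\qquad {\bf K}=-m\sum_k\bx_k\;,\qquad Q^a=-i\sqrt m\sum_k\theta_k^a\;,
\nonumber\\
J_b=\sum_k\Big[z_k^b\frac{\partial}{\partial z_k^b}-\bar z_k^b\frac{\partial}{\partial\bar z_k^b}
+\frac{F_k-n}{2}-\theta_k^b\theta_k^{b\dagger}\Big]\;,\label{kin}\\
R_0=\frac{q}{2\sqrt m}\;,\qquad q=\sum_{k,a}\big(\theta_k^a\partial_{ka}^++\mu\chi_k^a\big)\;,\qquad
\mu=TL\;.\label{seed}
\end{gather}
These satisfy (\ref{algebra}) with $H_0=\sum_k(-\nabla_k^2+n\mu^2)/2m$. The term $\mu\chi$ gives a
free bit a rest energy. The argument against binding in Ref.~\cite{review} combines $H\ge0$ with a
dissociation threshold at zero, and so it will not apply here.

Choose a smooth function $0\le\gamma\le1$ with $\gamma(t)=1$ for $t\le\frac12$ and $\gamma(t)=0$ for
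$t\ge1$. Define
\begin{equation}
w_a(\bx)=\left(\frac{L}{|z^a|}\right)^{2\gamma(|\bx|/L)},\qquad
W_{kl}=\prod_a w_a(\bx_l-\bx_k)^{1-\chi_k^a\chi_k^{a\dagger}}\;,\qquad u_{kl}=W_{kl}-1\;.
\label{weight}
\end{equation}
Then $1\le w_a\le\max(1,L^2/|z^a|^2)$. The operators $u_{kl}$ are non-negative and diagonal in the
monomial basis, and vanish for $|\bx_l-\bx_k|\ge L$.

Let $\Pi_{kl}$ be the orthogonal projector on the singlet formed by the right end of bit $k$ and the
left end of bit $l$. A {\em bonding} $\nu$ is a set of ordered pairs $(k,l)$, $k\ne l$, in which no end
is used twice. The projectors belonging to one bonding commute, so their product $\Pi_\nu$ is a
projector. Write $u_\nu$ for the product of the corresponding $u_{kl}$. The theory is defined by
\begin{equation}
M=\sum_\nu u_\nu\Pi_\nu\;,\qquad R=M^{1/2}R_0M^{-1/2}\;,\qquad H=2\{R,R^\dagger\}\;.
\label{model}
\end{equation}
The empty bonding contributes 1 and every other term is non-negative. Thus $M\ge1$ for all $N$ and
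$N_c$.

A bonding is a disjoint union of open and closed chains, so in terms of the fields
\begin{multline}
M=\;:\exp\sum_{j\ge2}\int\frac{u_{12}u_{23}\cdots u_{j-1,j}}{N_c^{\,j-1}}
\Big(\Tr\big[\Phi_1^\dagger\cdots\Phi_j^\dagger\Phi_j\cdots\Phi_1\big]\\
+\frac{u_{j1}}{jN_c}\,\Tr\big[\Phi_1^\dagger\cdots\Phi_j^\dagger\big]\Tr\big[\Phi_j\cdots\Phi_1\big]\Big):\;.
\end{multline}
Here $\Phi_i=\Phi_{A_i}(\bx_i)$, and the integral includes the sums over the $A_i$. Only finitely many
terms act on a state of given bit number.

The operator $M$ commutes with color rotations, with permutations of the bits, with each $\theta_k^a$
and $\theta_k^{a\dagger}$, and with all the generators (\ref{kin}). Conjugation by $M^{1/2}$ therefore
preserves $R^2=0$ and every bracket of $R$ with (\ref{kin}). Separating the center of mass and
$\sum_k\theta_k^a$, we get
\begin{equation}
R=-\frac1{2mN}\sum_aQ^aP_a^++r\;,\qquad H=\frac{{\bf P}^2}{2mN}+h\;,\qquad h=2\{r,r^\dagger\}\;,
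\label{cm}
\end{equation}
where $r$ is nilpotent and acts only on the internal variables. The brackets involving $H$ follow.
Hence (\ref{algebra}) holds exactly.

\subsection{The Hamiltonian and Clustering}
\label{sec:ham}

Since $M$ is singular on the planes $z_k^a=z_l^a$, we have to specify the domain of $R$. It is
convenient to replace a wavefunction $\Psi$ by $\psi=M^{-1/2}\Psi$. Then $2\sqrt m\,R$ acts as the free
operator $q$, and the interaction resides in the norm
\begin{equation}
\|\psi\|^2=\int\psi^\dagger M\psi\;.
\label{norm}
\end{equation}
The domain of $q$ consists of all $\psi$ of finite norm for which the distribution $q\psi$ has finite
norm. This operator is closed and densely defined, and maps its domain into its kernel. Let $q^*$ be
its adjoint in the norm (\ref{norm}).

We use the following standard facts about such operators \cite{bl}. The operator $D=q+q^*$ is
self-adjoint on the intersection of the two domains, and
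\begin{equation}
\|D\psi\|^2=\|q\psi\|^2+\|q^*\psi\|^2\;,\qquad \ker D\cong\ker q\,/\,\overline{\ran q}\;.
\label{hodge}
\end{equation}
If the cohomology $\ker q/\ran q$ is finite dimensional, then $\ran q$ is closed and zero is isolated
from the rest of the spectrum of $D$. The Hamiltonian is $H=D^2/2m$. The same statements hold for the
internal part of $q$, for which $h=D^2/2m$.

Three properties of this definition will be needed.

{\em Cutoffs.} Multiplication by a bounded real Lipschitz function $\varphi$ preserves the domains of
$q$ and $q^*$, and $[q,\varphi]=\sum\theta_k^a\partial_{ka}^+\varphi$. Since the $\theta$'s commute
with $M$, the multiplication operator $[D,\varphi]$ has pointwise norm $|\nabla\varphi|$.

{\em Locality.} Suppose two weights agree within some fixed distance of the support of $\psi$. Then
$\psi$ lies in the domain of one $D$ if and only if it lies in the domain of the other, and the two act
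on it in the same way. For $q$ this is immediate. For $q^*$ it follows by multiplying the test vector
in the definition of the adjoint by a cutoff.

{\em The singular planes.} These have real codimension two. There are therefore logarithmic cutoffs
which vanish near them, tend to 1, and have gradients tending to zero in $L^2_{\rm loc}$. Consequently
a linear first order equation with smooth coefficients, whose solution and source are in
$L^2_{\rm loc}$, holds everywhere if it holds off the planes. It follows that $q^*$ is the closure of
the formal adjoint $M^{-1}q^\dagger M$ on smooth functions with compact support off the planes. For a
weight that is a product over subsystems, products of vectors in the separate domains then lie in the
joint domain. In that case $H$ is the sum of the separate Hamiltonians.

Now divide the bits into two groups $A$ and $B$. Where all distances between the groups exceed $L$, no
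bonding that connects them contributes, and $M=M_A\otimes M_B$. By locality,
\begin{equation}
R=R_A+R_B\;,\qquad H=H_A+H_B
\end{equation}
on wavefunctions supported there, whatever their color. This completes (a). In particular a bit farther
than $L$ from all others has energy at least $n\mu^2/2m$.

The forces are easiest to see on states with every $\theta$ and $\chi$ occupied. There $q\psi=0$ and
$M=1$, so $H=qM^{-1}q^\dagger/2m$, which gives
\begin{equation}
H=-\sum_k\frac{\nabla_k^2}{2m}+\frac{\mu^2}{2m}\sum_{k,a}
\Big[1+\sum_{l\ne k}\big(w_a(\bx_l-\bx_k)-1\big)\Pi_{kl}\Big]^{-1}.
\label{top}
\end{equation}
A bit bonded to a single close partner feels the potential $T^2|\bx_l-\bx_k|^2/2m$, which levels off at
distance $L$. When two partners $l,l'$ compete, the projectors fail to commute, since
$\Pi_{kl}\Pi_{kl'}\Pi_{kl}=\Pi_{kl}/N_c^2$. The resulting rearrangement of bonds splits and joins chains.

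\subsection{Large $N_c$ and Closed Chains}
\label{sec:planar}

For $\sigma\in S_N$ let $\ket\sigma$ be the unit color tensor in which the right end of each bit $k$ is
contracted with the left end of bit $\sigma(k)$. These tensors span the singlets, and the cycles of
$\sigma$ are the closed chains. Define the {\em planar theory} on families $(\psi_\sigma)$ of colorless
wavefunctions by letting $q$ act on each member, with norm
\begin{equation}
\|\psi\|_\pl^2=\sum_\sigma\int\psi_\sigma^\dagger M_\sigma\psi_\sigma\;,\qquad
M_\sigma=\prod_{k:\,\sigma(k)\ne k}W_{k\,\sigma(k)}\;.
\label{planar}
\end{equation}
Relabeling the bits conjugates $\sigma$. The weight $M_\sigma$ is a product over cycles, so this is a
theory of non-interacting chains with nearest-neighbor forces. We will show that for $N\le N_c$ the
singlet sector of (\ref{model}) differs from it only by a bounded change of norm.

The Gram matrix is $G_{\sigma\tau}=\langle\sigma|\tau\rangle=N_c^{\,c(\sigma^{-1}\tau)-N}$, where $c$
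counts cycles. By the formula of Jucys \cite{jucys}, it is the matrix of $\prod_{j=1}^N(1+X_j/N_c)$ in
the regular representation, where the sums of transpositions $X_j=\sum_{i<j}(ij)$ commute. Since
$X_j$ is hermitian and $\|X_j\|\le j-1$,
\begin{equation}
\kappa_-\le G\le\kappa_+\;,\qquad \kappa_\pm=\prod_{j=1}^{N-1}\Big(1\pm\frac j{N_c}\Big)\;.
\label{gram}
\end{equation}
For $N\le N_c$ we have $\kappa_->0$. Then $\psi_\sigma=\langle\sigma|\psi\rangle$ identifies singlet
wavefunctions with families $(\psi_\sigma)$, and this identification commutes with $q$ and with
relabeling.

Write $\sigma\supset\nu$ if $\sigma(k)=l$ for every $(k,l)\in\nu$. On singlets, $\Pi_\nu$ projects
orthogonally on the span of the $\ket\sigma$ with $\sigma\supset\nu$. Their Gram matrix $G_\nu$ is a
principal submatrix of $G$ and also obeys (\ref{gram}). At each point and for each monomial,
\begin{equation}
\psi^\dagger\Pi_\nu\psi=\sum_{\sigma,\tau\supset\nu}\bar\psi_\sigma(G_\nu^{-1})_{\sigma\tau}\psi_\tau\;,
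\end{equation}
which lies between $\kappa_+^{-1}$ and $\kappa_-^{-1}$ times $\sum_{\sigma\supset\nu}|\psi_\sigma|^2$.
Multiply by $u_\nu\ge0$, sum over $\nu$, and use $\sum_{\nu\subset\sigma}u_\nu=M_\sigma$. The result is
\begin{equation}
\kappa_+^{-1}\|\psi\|_\pl^2\le\|\psi\|^2\le\kappa_-^{-1}\|\psi\|_\pl^2\;,
\label{equiv}
\end{equation}
with constants that do not depend on $T$ or $L$.

We may thus write $\|\psi\|^2=(\kappa_+\kappa_-)^{-1/2}\|S\psi\|_\pl^2$, where $S$ is a positive
operator on the planar Hilbert space and
\begin{equation}
\|S^{\pm1}-1\|\le\epsilon\equiv(\kappa_+/\kappa_-)^{1/4}-1\;.
\end{equation}
For $N^2\ll N_c$ one has $\epsilon\simeq N(N-1)/4N_c$. The singlet theory at finite $N_c$ is unitarily
equivalent to the planar space with supercharge $q_S=SqS^{-1}$. We use this equivalence to compare
Hamiltonians.

Stability under such changes of metric is familiar for Hodge-Dirac operators \cite{akm}, and the
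version we need is elementary. In this paragraph adjoints and inner products are planar. Let
$D_S=q_S+q_S^*$, and for real $t\ne0$ put $v=(D_S-it)^{-1}f$ and $v'=(D_\pl+it)^{-1}g$. Then
\begin{equation}
\big\langle g,\big[(D_S-it)^{-1}-(D_\pl-it)^{-1}\big]f\big\rangle
=\langle D_\pl v',v\rangle-\langle v',D_Sv\rangle\;.
\end{equation}
We have $\langle Sqv',v\rangle=\langle Sv',q_S^*v\rangle$ and
$\langle S^{-1}q^*v',v\rangle=\langle S^{-1}v',q_Sv\rangle$. The right side therefore equals
\begin{equation}
\langle(1-S)qv',v\rangle+\langle(1-S^{-1})q^*v',v\rangle
+\langle(S-1)v',q_S^*v\rangle+\langle(S^{-1}-1)v',q_Sv\rangle\;.
\end{equation}
By (\ref{hodge}) its modulus is at most
$\sqrt2\,\epsilon\,(\|D_\pl v'\|\|v\|+\|v'\|\|D_Sv\|)\le2\sqrt2\,\epsilon\|f\|\|g\|/|t|$. Taking the
difference of the resolvents at $t=\pm\sqrt{2mE}$, we conclude that
\begin{equation}
\Big\|\frac E{h+E}-\frac E{h_\pl+E}\Big\|\le2\sqrt2\,\epsilon\qquad\mbox{for all }E>0\;.
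\label{resolvent}
\end{equation}
The bound is independent of $m$, $T$ and $L$, and tends to zero whenever $N^2/N_c\to0$. This is the
first half of (d).

\section{Chain Quantum Mechanics}

Consider the planar theory for the cycle $\sigma(k)=k+1$, with $N\ge2$. Throughout this section $q$ and
$D$ are the internal operators, and $y_k^a=z_{k+1}^a-z_k^a$. Of the permutation symmetry there remains
the condition that the shift $k\to k+1$ act as $(-1)^{n(N-1)}$. We impose it only where stated. We first
solve the {\em harmonic} chain, obtained by setting $\gamma\equiv1$ in (\ref{weight}), and then compare
it with the actual {\em short-range} chain. The harmonic weight is locally bounded below, which is all
that section \ref{sec:ham} requires.

\subsection{The Harmonic Chain}
\label{sec:harm}

A singular weight forces wavefunctions to vanish on a complex hypersurface, as in the theory of
multiplier ideals \cite{nadel}. Accordingly, substitute
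\begin{equation}
\psi=\prod_{k,a}\big(y_k^a/L\big)^{1-\chi_k^a\chi_k^{a\dagger}}\;\tilde\psi\;.
\end{equation}
The norm becomes the ordinary $L^2$ norm of $\tilde\psi$. The prefactor is holomorphic and shift
invariant, and it converts $\mu\chi_k^a$ to $Ty_k^a\chi_k^a$. Including the center of mass, we get
\begin{align}
\tilde q&=\sum_{k,a}\big(\theta_k^a\partial_{ka}^++Ty_k^a\chi_k^a\big)\;,\\
\tilde J_b&=\sum_k\Big[z_k^b\frac{\partial}{\partial z_k^b}-\bar z_k^b\frac{\partial}{\partial\bar z_k^b}
+\sum_a\big(\tfrac12-\delta_{ab}\big)\big(\theta_k^a\theta_k^{a\dagger}+\chi_k^a\chi_k^{a\dagger}-1\big)\Big]\;.
\label{Jtilde}
\end{align}
No boundary condition is left on the planes $y_k^a=0$, by the last of the three properties in section
\ref{sec:ham}.

For each $a$ introduce the Fourier modes $\zeta_s=N^{-1/2}\sum_kz_ke^{-2\pi isk/N}$ and
$\hat\theta_s=N^{-1/2}\sum_k\theta_ke^{2\pi isk/N}$. Define $\hat\chi_s$ like $\hat\theta_s$, and absorb
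in it the phase of $e^{2\pi is/N}-1$. The internal part of $\tilde q$ is then a sum, over $a$ and over
$s\not\equiv0$ mod $N$, of the terms
\begin{equation}
2\hat\theta_s\frac{\partial}{\partial\bar\zeta_s}+m\omega_s\zeta_s\hat\chi_s\;,\qquad
\omega_s=\frac{2T}m\Big|\sin\frac{\pi s}N\Big|\;.
\end{equation}
Each contributes to $h$ the oscillator Hamiltonian
\begin{equation}
-\frac2m\frac{\partial^2}{\partial\zeta_s\partial\bar\zeta_s}+\frac{m\omega_s^2}2|\zeta_s|^2
+\omega_s\big(\hat\theta_s\hat\chi_s^\dagger+\hat\chi_s\hat\theta_s^\dagger\big)\;.
\end{equation}
Its unique ground state is $(\hat\theta_s-\hat\chi_s)\exp(-m\omega_s|\zeta_s|^2/2)$, with zero energy.
It has two bosonic and two fermionic oscillators of frequency $\omega_s$. One of each kind carries shift
momentum $s$, and the other $-s$. Altogether there are $2n$ bosonic and $2n$ fermionic oscillators for
every non-zero momentum. This is the spectrum of the harmonic chain of Ref.~\cite{btbits}.

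The shift multiplies the product of the ground states by $\prod_{s=1}^{N-1}e^{-2\pi ins/N}=(-1)^{n(N-1)}$,
which is the required sign. The physical states are therefore those whose excitations have total
momentum zero mod $N$.

The modes $\hat\chi_0^a$ do not appear in $h$, so $\ker h$ has dimension $2^n$. Including the center of
mass modes $\hat\theta_0^a$ gives $4^n$ states. By (\ref{Jtilde}) the non-zero modes carry no angular
momentum in the ground state. Each of the two sets of zero modes contributes
$J_b=\sum_a(\frac12-\delta_{ab})(n_a-\frac12)$, with occupation numbers $n_a=0,1$. For $n=4$ these are
the weights of ${\bf 8}_v\oplus{\bf 8}_c$. The ground states thus have the weights of
$({\bf 8}_v\oplus{\bf 8}_c)\otimes({\bf 8}_v\oplus{\bf 8}_c)$, the IIB supergravity multiplet \cite{gsw}.

\subsection{Ground States of the Short-Range Chain}
\label{sec:ground}

We will show that the short-range chain has the same ground state content, for all $N\ge2$, $T$ and $L$.
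Put
\begin{equation}
\ell=\frac L{8\sqrt n}\;,\qquad \rho=\max_{k,a}|y_k^a|\;.
\end{equation}
The two weights agree for $\rho<4\ell$. Outside this region we use the operators
$b_k^a=\chi_k^{a\dagger}/\mu$. Emptying $\chi_k^a$ multiplies the weight by $w_a$, and in either chain
$w_a\le L^2/\ell^2$ where $|y_k^a|\ge\ell$. Hence
\begin{equation}
\{q,b_k^a\}=1\;,\qquad \|b_k^a\psi\|\le\frac{\|\psi\|}{T\ell}\quad
\mbox{if $\psi$ is supported in }|y_k^a|\ge\ell\;.
\label{homotopy}
\end{equation}

Let $\varphi_k^a=\varphi(|y_k^a|)$, where $\varphi$ is smooth, equal to 0 below $\ell$ and equal to 1
above $2\ell$. Define
\begin{equation}
\Xi=\prod_{k,a}\big(1-\{q,\varphi_k^ab_k^a\}\big)
=\prod_{k,a}\big(1-\varphi_k^a-[q,\varphi_k^a]\,b_k^a\big)\;.
\end{equation}
The factors are multiplication operators, bounded in both norms by (\ref{homotopy}). They commute with
each other and with $q$. Each is the identity plus an anti-commutator of $q$ with a bounded operator, so
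$\Xi$ acts as the identity on the cohomology of either chain.

On the other hand $\Xi$ vanishes for $\rho\ge2\ell$. It is therefore also a bounded map from the Hilbert
space of each chain to that of the other, and it commutes with $q$. The composite of these two maps is
$\Xi^2$, which acts as the identity on cohomology. The two cohomologies are thus isomorphic.

The harmonic chain has discrete spectrum, so its cohomology is its kernel, of dimension $2^n$. By the
facts quoted with (\ref{hodge}), the short-range chain has exactly $2^n$ internal zero-energy states,
separated by a gap from the rest of its spectrum. Since $\Xi$ commutes with the shift and with the
$J_b$, all these states are physical and have the angular momenta found above.

\subsection{The Continuum Limit}

The low excited levels of the two chains differ by an amount exponentially small in $T\ell^2$. We prove
this by an estimate of Agmon type \cite{agmon}, applied to one link at a time so that the dependence on
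$N$ stays explicit.

Let $\psi$ be in the domain of $D$ and supported in $|y_k^a|\ge\ell$. By (\ref{homotopy}),
$\|\psi\|^2=\langle q^*\psi,b_k^a\psi\rangle+\langle\psi,b_k^aq\psi\rangle$. Together with
(\ref{hodge}) this gives, in either chain,
\begin{equation}
\|D\psi\|\ge\frac{T\ell}{\sqrt2}\,\|\psi\|\;.
\label{barrier}
\end{equation}

Let ${\cal P}$ be the spectral projector for $|D|\le T\ell/8$, and let $\alpha(t)$ be the norm of
${\cal P}$ followed by restriction to $|y_k^a|\ge t$. For $t\ge\ell$ take a function $\varphi$ of
$|y_k^a|$ that rises linearly from 0 at $t$ to 1 at $t+8/(T\ell)$. Then
$|\nabla\varphi|\le\sqrt2\,T\ell/8$. If $\psi$ is a unit vector in the range of ${\cal P}$, then $D\psi$
lies in the same range and has norm at most $T\ell/8$. By (\ref{barrier}),
\begin{equation}
\frac{T\ell}{\sqrt2}\|\varphi\psi\|\le\|\varphi D\psi\|+\|[D,\varphi]\psi\|
\le(1+\sqrt2)\frac{T\ell}8\,\alpha(t)\;.
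\end{equation}
Hence $\alpha(t+8/(T\ell))\le\alpha(t)/2$. Iterate from $t=\ell$ to $2\ell$, and sum the squares over
$k$ and $a$. The part of $\psi$ in $\rho\ge2\ell$ then has norm at most
\begin{equation}
\eta=2\sqrt{nN}\;2^{-T\ell^2/8}\;.
\end{equation}

Now let $\beta(\rho)$ fall linearly from 1 at $2\ell$ to 0 at $3\ell$. It is shift invariant, and
$|\nabla\beta|\le\sqrt2/\ell$. By locality $\beta\psi$ is a trial state for the other chain, with
\begin{equation}
\|\beta\psi\|\ge1-\eta\;,\qquad \|D\beta\psi\|\le\|D\psi\|+\sqrt2\,\eta/\ell\;.
\end{equation}
Let $\lambda_1\le\lambda_2\le\cdots$ be the min-max values of $|D|$ on the physical states of either
chain, and $\lambda_j'$ those of the other. For $\eta<1$ the min-max principle gives
\begin{equation}
\lambda_j'\le\frac{\lambda_j+\sqrt2\,\eta/\ell}{1-\eta}\qquad\mbox{whenever }\lambda_j<T\ell/8\;.
\label{levels}
\end{equation}
In particular the short-range spectrum of $|D|$ is discrete below $T\ell/8$, for otherwise the harmonic
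levels would be bounded.

The squared masses are ${\cal M}_j^2=2p^+\lambda_j^2/2m=N\lambda_j^2$. In the harmonic chain a quantum
of momentum $s$, with $|s|\le N/2$, contributes $4TN\sin(\pi|s|/N)$. This is at least $8T|s|$, and it
tends to $4\pi T|s|$. Let $N_L$ and $N_R$ be the sums of $|s|$ over the quanta of positive and of
negative momentum. A bound on the mass bounds $N_L+N_R$, so for large $N$ the condition
$N_L\equiv N_R$ mod $N$ becomes an equality. The harmonic levels therefore converge to
\begin{equation}
{\cal M}^2=4\pi T(N_L+N_R)\;,\qquad N_L=N_R\;,
\label{string}
\end{equation}
with $2n$ bosonic and $2n$ fermionic oscillators for each non-zero integer $s$, and $4^n$ ground states.
For $n=4$ this is the spectrum of the type IIB superstring \cite{gsw}.

If $TL^2\ge1024\,n\log_2N$, then $T\ell^2\ge16\log_2N$ and $\eta\le2\sqrt n\,N^{-3/2}$. For fixed $j$
the harmonic $\lambda_j$ is $O(N^{-1/2})$, so for large $N$ eq.~(\ref{levels}) applies in both
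directions. It shows that the values of ${\cal M}_j$ in the two chains differ by $O(1/N)$. The
short-range chain thus has the same limit (\ref{string}), which completes (d). The range need only grow
like $(\ln N/T)^{1/2}$, as does the transverse size of the free harmonic chain.

\section{Bound States and Scattering at Finite $N_c$}

\subsection{The Massless Multiplet}

Let $2\le N\le N_c$. By (\ref{hodge}) the internal singlet states of zero energy are in one-to-one
correspondence with $\ker q/\overline{\ran q}$. This quotient is unchanged when the norm is replaced by
an equivalent one. By (\ref{equiv}) we may therefore compute it in the planar theory, however large
$\epsilon$ may be. The identification respects the $J_b$ and the statistics of the bits.

If $\sigma$ has more than one cycle, the planar $h$ is the sum of the non-negative internal Hamiltonians
of the cycles and the kinetic energy of their relative motion. The latter has no normalizable zero mode,
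so $h$ has none. The permutations with one cycle are all conjugate, and the statistics determine all the
corresponding $\psi_\sigma$ from the one treated in section \ref{sec:ground}. Thus
\begin{equation}
\dim\ker h=2^n\qquad\mbox{on singlets, for }2\le N\le N_c\;.
\end{equation}
The kinematical supercharges supply a further factor $2^n$, and the angular momenta are those of section
\ref{sec:harm}. This proves (b).

These states have the exact dispersion relation $H={\bf P}^2/2p^+$ of a massless particle. They lie
$n\mu^2/2m$ or more below any state in which one bit has been removed to a distance greater than $L$.
For $N\ge4$ they sit at the threshold for breaking into smaller massless chains, as massless particles
must.

\subsection{M\o ller Operators}

Let $n\ge2$. We now use the wavefunctions $\Psi$ with their ordinary norm, and include the center of
mass in $D$. Divide the bits into clusters $A_1,\dots,A_p$, each containing between 2 and $N_c$ bits.
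The total bit number is unrestricted. Primes will denote operators built from the weight
$M'=\bigotimes_iM_{A_i}$, so that $H'=\sum_iH_{A_i}$. Consider the states
\begin{equation}
\Psi=f\otimes\Psi_1\otimes\cdots\otimes\Psi_p\;,\qquad \Psi_t=e^{-itH'}\Psi\;,
\end{equation}
where the $\Psi_i$ are internal zero-energy states, and $f$ is a Schwartz function of the centers of mass
and their $\hat\theta_0$'s. The operator $D'$ acts only on $f$, so it preserves the span of these states.
We will show that
\begin{equation}
\Omega_\pm\Psi=\lim_{t\to\pm\infty}e^{itH}e^{-itH'}\Psi
\label{moller}
\end{equation}
exists. We follow Cook's method \cite{rs}, with a resolvent inserted to avoid questions of domain.

Let $Y$ be the set where some distance between bits of different clusters is at most $3L$. At fixed
internal coordinates, such a condition confines the relative position of two centers of mass to a ball of
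radius $3L$. The free propagator in that variable is bounded by a constant times $|t|^{-n}$. Hence the
part of $\Psi_t$ in $Y$ has norm $O(|t|^{-n})$. No decay of the $\Psi_i$ is needed beyond normalizability.

Choose a smooth function $0\le\beta\le1$ with bounded gradient, which equals 1 outside $Y$ and vanishes
when some distance between clusters is at most $2L$. By locality, $\beta$ maps the domain of $D'$ into
that of $D$, and $C=D\beta-\beta D'$ is a bounded multiplication operator supported in $Y$. With
${\cal G}=(D-i)^{-1}$,
\begin{equation}
\frac d{dt}\,e^{itH}{\cal G}\beta\Psi_t=\frac i{2m}\,e^{itH}\big(D{\cal G}\,C+{\cal G}\,CD'\big)\Psi_t\;.
\end{equation}
Since ${\cal G}$ and $D{\cal G}$ are bounded, the right side is $O(|t|^{-n})$, which is integrable. Thus
$e^{itH}{\cal G}\beta\Psi_t$ converges. Apply this with $(D'-i)\Psi$ in place of $\Psi$, and note that
\begin{equation}
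{\cal G}\beta(D'-i)\Psi_t=\Psi_t-(1-\beta)\Psi_t-{\cal G}C\Psi_t\;.
\end{equation}
The last two terms tend to zero, so the limit (\ref{moller}) exists. It is isometric, being a strong
limit of unitary operators.

The operator $R\beta-\beta R'$ is also bounded and supported in $Y$. Since $R$ is closed and commutes
with $H$, we get $R\,\Omega_\pm=\Omega_\pm R'$, and likewise for $R^\dagger$. The kinematical generators
are the same for $H$ and $H'$. Finally we project on the correct statistics, which commutes with $H$. The
overlaps of in and out states then define scattering amplitudes for the massless multiplets, and these
obey the Ward identities of (\ref{algebra}). This proves (c).

\section{Discussion}

Going beyond quartic terms in the supercharge removes the obstruction found in
Refs.~\cite{btgal,review}, and it does so in the critical dimension and with finite-range forces. Two
features of the construction are responsible. A free bit has a rest energy, so a chain of zero energy is
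bound. And the weight $M$ is a sum of positive terms with short-range coefficients, which gives both
exact clustering and the uniform comparison (\ref{equiv}) with the planar theory. The logarithmic
superpotential has not disappeared. On a short link with $\chi^a$ empty, conjugation by $W^{1/2}$ adds
$\partial_a^+\ln|y^a|$ to the derivative $\partial_a^+$ along the link. It also turns the constant $\mu$
into $T|y^a|$, and this is where the tension comes from.

Result (b) is the string-bit counterpart of the threshold bound state required by Matrix theory
\cite{bfss}, for which a proof has recently been given \cite{openai}. The present problem is easier,
because the supercharge at finite $N_c$ is similar to the planar one.

Several things have not been achieved. For $n=4$ only two of the eight dynamical supercharges are exact,
and only the Cartan subgroup of $SO(8)$ appears in our algebra. The remaining symmetry emerges in the
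free spectrum (\ref{string}). The theory is defined, supersymmetric and clustering for $N>N_c$, but we
have not counted its bound states there, since the tensors $\ket\sigma$ become linearly dependent. We have
also not proved asymptotic completeness.

Most importantly, the limit in (d) is that of free strings, and we have not computed the amplitudes
defined in section 5. Whether some scaling of $N_c$ and $L$ with $N$ gives the Lorentz invariant
interactions of the IIB string is open. Any further positive weight that commutes with the kinematical
generators would preserve the algebra, so there is room to adjust the splitting vertex without losing
supersymmetry.

\end{document}
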